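\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{framed, booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\MPC}{\ensuremath{\mathsf{MPC}}}
\newcommand{\Scan}{\textnormal{\textsc{Scan}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Massively Parallel Spanners without Clusters or Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spanners are a basic tool for distance computation in the massively parallel computation ($\MPC$) model. Biswas, Dory, Ghaffari, Mitrovi\'c and Nazari proved a trade-off between the stretch of a spanner of a weighted graph and the number of rounds needed to build it with strongly sublinear local memory. It gives, for example, stretch $k^{1+o(1)}$ and $O(n^{1+1/k}\log k)$ edges in $\mathrm{poly}(\log k)$ rounds.

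We give a short, self-contained proof of the whole trade-off. Our algorithm keeps two labels per vertex and repeats one operation on sorted lists of edges. It has no cluster trees, no contracted graphs, and only one rule for discarding an edge. The operation is analyzed by one triangle inequality and one geometric series. The only outside results we use are parallel sorting and prefix sums.
\end{abstract}

\section{Introduction and Related Work}

\subsection{Massively Parallel Computation}
When a graph is too large for one machine, much of the cost of processing it lies in the rounds of communication between machines. The $\MPC$ model \cite{KSV10,GSZ11,BKS13} measures this cost.

\paragraph{MPC model.}
The input is split arbitrarily among machines with $S$ words of memory each. In a round, every machine computes locally and then sends and receives at most $S$ words. Our input is a simple undirected graph $G=(V,E)$ with $n$ vertices, $m$ edges and nonnegative weights $w$, each fitting in $O(1)$ words. We work in the \emph{strongly sublinear} regime, where $S=O(n^\gamma)$ for an arbitrarily small constant $\gamma>0$. Logarithms are in base $2$, and \emph{w.h.p.} means with probability at least $1-n^{-a}$ for any desired constant $a$.

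\subsection{Spanners and Massively Parallel Computation}
A set $H\subseteq E$ is a \emph{spanner of stretch $\sigma$} if $d_H(u,v)\le\sigma\cdot d_G(u,v)$ for all $u,v\in V$ \cite{PS89}. It suffices to check that $d_H(u,v)\le \sigma\cdot w(uv)$ for every edge $uv$.

Baswana and Sen \cite{BS07} obtain stretch $2k-1$ and $O(kn^{1+1/k})$ expected edges in $k$ iterations. Biswas et al.\ \cite{BDG21} showed that exponentially fewer rounds suffice if the stretch may be slightly larger. Their proof grows clusters as Baswana and Sen do, contracts them, and repeats on the quotient graph. Most of its length goes into maintaining these objects and relating them to the input graph. This suggests the following question.

\begin{quote}
\textbf{Question:} \emph{Can the same trade-off be proved without maintaining clusters and without leaving the input graph?}
\end{quote}

\subsection{Our Contribution}
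We show that it can.

\begin{theorem}\label{thm:main}
Let $k,t\ge1$ be integers, let $s=\frac{\log(2t+1)}{\log(t+1)}$, and let $\gamma>0$ be a constant. There is an $\MPC$ algorithm with $O(n^\gamma)$ memory per machine and $O(m\log n)$ total memory that computes a spanner of a weighted graph in $O\bigl(\frac1\gamma\cdot\frac{t\log k}{\log(t+1)}\bigr)$ rounds. The spanner has stretch at most $8k^s$, and w.h.p.\ it has at most $10\,t\,n^{1+1/k}$ edges.
\end{theorem}

This implies the main theorem of Biswas et al.\ \cite[Theorem 1.1]{BDG21}, which has the same round complexity, stretch $O(k^s)$, size $O(n^{1+1/k}(t+\log k))$ and total memory $\tilde O(m)$. Since $s\le 1+1/\log(t+1)$, the choices $t=1$, $t=\lceil 2^{1/\eps}\rceil$ and $t=\lceil\log k\rceil$ give the following.

\begin{corollary}
With the memory bounds of Theorem~\ref{thm:main}, one can w.h.p.\ compute a spanner with
\begin{enumerate}
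\item stretch $O(k^{\log3})$ and size $O(n^{1+1/k})$, in $O(\log k)$ rounds;
\item stretch $O(k^{1+\eps})$ and size $O(2^{1/\eps}n^{1+1/k})$, in $O(\eps2^{1/\eps}\log k)$ rounds;
\item stretch $k^{1+o(1)}$ and size $O(n^{1+1/k}\log k)$, in $O(\log^2k/\log\log k)$ rounds.
\end{enumerate}
\end{corollary}

Our contribution is the proof. Dropping the term $\log k$ from the size is a by-product, and for constant $\eps$ it was already achieved by Cho, Dory, Maus and de Vos \cite{CDMV26}.

\section{Overview of Our Techniques}

\subsection{From Clusters to Labels}
A contracted Baswana--Sen iteration uses clusters for two purposes. The old, contracted clusters decide which edges are examined together. The current clusters decide which of those edges are redundant. Both purposes are served by any map that sends each vertex to some nearby vertex, which we call a \emph{labeling}.

Our operation takes one labeling for each purpose, $g$ and $c$. It puts the arc $(u,v)$ into list $g(u)$ and gives it color $c(v)$. It marks a random set of colors, and reads each list in order of weight until a marked color appears. Among the arcs read, one of each color enters the spanner. The color that ended the reading becomes the new label of the vertices that share the list.

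What makes the analysis short is that \emph{every list is read, and exactly the edges that were read are discarded}. A vertex gets no special treatment when its own label is marked, and neither does an edge whose endpoints share a label. This gives up the cluster structure: the vertices labeled $a$ need not be connected, and need not include $a$. In return, every arc has a spanner arc of no larger weight in its own list that does what is needed. For an arc that was read, it is the first arc of the same color. For an arc that was not read, it is the arc that ended the reading. The same inequality handles both.

The table lists the parts of the proof in \cite[Sections 4--6]{BDG21} that this replaces.

\begin{center}
\small
\begin{tabular}{p{0.55\linewidth}p{0.36\linewidth}}
\toprule
In \cite{BDG21} & Here\\
\midrule
Rooted cluster trees, with invariants on depth and edge weights & One bound on the distance to a label\\
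Quotient graphs, and the composition of their clusterings & An earlier labeling is reused as $g$\\
An induction showing that unprocessed edges join distinct clusters & Not needed\\
Four rules for discarding edges, and a second phase & One rule\\
$\MPC$ routines for clustering, merging and contracting & Four sorts of the arcs per step\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Related Spanner Constructions}
Several ingredients come from earlier work. Taking one lightest edge to each neighboring cluster, up to the nearest sampled one, is the idea of Baswana and Sen \cite{BS07}, and so is the geometric series that bounds its cost. Our schedule, with epochs of $t$ steps and rapidly falling probabilities, is that of Biswas et al.\ \cite{BDG21} up to two small changes noted in Section~\ref{sec:general}. Filtser, Kapralov and Nouri \cite{FKN21} independently obtained a similar trade-off for unweighted graphs in dynamic streams, with extra logarithmic factors in the size. They also cluster and contract, as do the earlier constructions of Pettie \cite{Pet10} and of Ahn, Guha and McGregor \cite{AGM12}. Cho et al.\ \cite{CDMV26} derandomize the algorithm of \cite{BDG21} using hitting sets.

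Closest in spirit is the edge-centric account of the Baswana--Sen algorithm by Parter, Petruschka, Sapir and Tzalik \cite[Section 2.2]{PPST25}. There, each vertex goes through its edges by weight, and clusters are replaced by short paths from undecided edges to centers. Our notion of radius is the distance form of their invariant; see also \cite[Theorem 2.1]{Tza26}. Their account covers the $k$-iteration algorithm and gives $O(kn^{1+1/k}\log n)$ edges. Our addition is to index the lists by a second labeling, which obeys the same invariant as the first. One operation then does the work of growth, contraction and the final phase.

\section{The Scanning Approach}\label{sec:scan}

\subsection{Algorithm}
We maintain a set $H$ of spanner edges, initially empty, and a set of \emph{live} edges, initially $E$. The first set only grows and the second only shrinks. A live edge $uv$ gives two live \emph{arcs}, $(u,v)$ and $(v,u)$. We order all arcs by nondecreasing weight, breaking ties by vertex identifiers.

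\begin{definition}
A \emph{labeling} is a map $c\colon V\to V$. Its \emph{size} $|c|$ is the number of distinct values it takes on endpoints of live edges. It has \emph{radius} $r\ge0$ if
\[
d_H(v,c(v))\le r\cdot w(e)\qquad\text{for every live edge $e$ and each endpoint $v$ of $e$.}
\]
\end{definition}

The identity has radius $0$ and size at most $n$. As the algorithm proceeds, a fixed labeling keeps its radius and its size cannot increase. Old labelings can therefore be reused at any time.

\begin{framed}
\noindent $\Scan(g,c,p)$, for labelings $g,c$ and a probability $p$:
\begin{enumerate}
\item Give each live arc $(u,v)$ the \emph{color} $c(v)$. \emph{Mark} each color independently with probability $p$.
\item Put each live arc $(u,v)$ into the \emph{list} indexed by $g(u)$, and sort each list. The \emph{stop} of a list is its first arc with a marked color. \emph{Read} each list up to and including its stop, or to its end if it has no stop.
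\item \emph{Keep} each arc that was read and is the first of its color in its list. Add the edges of the kept arcs to $H$.
\item \emph{Discard} from the live set every edge with at least one arc that was read. Return the labeling $c'$, where $c'(u)$ is the color of the stop of list $g(u)$, or $u$ if there is no such stop.
\end{enumerate}
\end{framed}

A stop is always kept, since the colors before it are unmarked. If $p=0$, then every arc is read and no edge stays live.

\subsection{Stretch Analysis}

\begin{lemma}\label{lem:stretch}
Suppose that $g$ has radius $\rho$ and $c$ has radius $r$. After $\Scan(g,c,p)$, the labeling $c'$ has radius $r+2\rho+1$, and every edge $uv$ discarded by the call satisfies $d_H(u,v)\le(2r+2\rho+1)\,w(uv)$.
\end{lemma}

\begin{proof}
Let $(u,v)$ be an arc in some list, and let $(u',v')$ be a kept arc that comes no later in the same list. Both were live when the call began, $g(u)=g(u')$, and $w(u'v')\le w(uv)$. Hence
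\begin{equation}\label{eq:walk}
\begin{split}
d_H(u,c(v'))&\le d_H(u,g(u))+d_H(g(u'),u')+w(u'v')+d_H(v',c(v'))\\
&\le(2\rho+1+r)\,w(uv).
\end{split}
\end{equation}

If $uv$ stays live and $u$ is either of its endpoints, then $(u,v)$ was not read. Take $(u',v')$ to be the stop of its list. Then $c(v')=c'(u)$, and \eqref{eq:walk} is the claimed radius bound.

If $uv$ is discarded, then one of its arcs, say $(u,v)$, was read. Take $(u',v')$ to be the first arc of the same color in its list. Then $c(v')=c(v)$, and we add $d_H(c(v),v)\le r\cdot w(uv)$ to \eqref{eq:walk}.
\end{proof}

\subsection{Size Analysis}

\begin{lemma}\label{lem:size}
Fix the state before a call $\Scan(g,c,p)$. Measure $|g|$ and $|c|$ before the call and $|c'|$ after it. Then $\E|c'|\le p|c|$, and the expected number of edges added to $H$ is at most $|g|\cdot\min\{1/p,\,|c|\}$, where $1/0=\infty$.
\end{lemma}

\begin{proof}
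There are $|c|$ colors. On the endpoints of edges that stay live, $c'$ takes only marked colors, which gives the first claim.

There are $|g|$ nonempty lists. Fix one, and number its $q\le|c|$ colors in order of first appearance. An arc of the $h$-th color is kept exactly when the first $h-1$ colors are unmarked. So the list keeps $\sum_{h=1}^{q}(1-p)^{h-1}\le\min\{1/p,\,q\}$ arcs in expectation.
\end{proof}

\section{General Trade-off between Stretch and Rounds}\label{sec:general}

If $k=1$, then $E$ itself satisfies Theorem~\ref{thm:main}. From now on $k\ge2$.

\subsection{General Algorithm}
We number the steps $\ell=0,1,2,\dots$ and always write $\ell=it+j$ with $0\le j<t$. The steps with the same $i$ form \emph{epoch} $i$. Define
\[
x_\ell=(j+1)(t+1)^i,\qquad r_\ell=\frac{(2j+1)(2t+1)^i-1}{2}.
\]
Putting $j=t$ in these formulas gives $x_{(i+1)t}$ and $r_{(i+1)t}$. Thus $x_0=1$, $r_0=0$, and for every $\ell$,
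\begin{equation}\label{eq:rec}
x_{\ell+1}=x_\ell+x_{it},\qquad r_{\ell+1}=r_\ell+2r_{it}+1 .
\end{equation}
Let $T$ be the first index with $x_T\ge k$. The whole algorithm is one loop.

\begin{framed}
\noindent Let $c_0$ be the identity. For $\ell=0,1,\dots,T$, set
\[
c_{\ell+1}=\Scan(c_{it},\,c_\ell,\,p_\ell),\qquad\text{where }
p_\ell=\begin{cases}\frac12\,n^{-x_{it}/k}&\text{if }\ell<T,\\[2pt] 0&\text{if }\ell=T.\end{cases}
\]
Output $H$.
\end{framed}

This schedule differs from that of \cite{BDG21} in two ways. The factor $\frac12$ makes the costs of the epochs decay geometrically. Also, the last epoch may be cut short, as in \cite{PPT26}, so $k$ need not be a power of $t+1$.

Bernoulli's inequality gives $(t+1)^{j/t}\le j+1$, so $x_\ell\ge(t+1)^{\ell/t}$. Moreover, $x_T\le2x_{T-1}$ by \eqref{eq:rec}. Therefore
\begin{equation}\label{eq:T}
T\le\Bigl\lceil\frac{t\log k}{\log(t+1)}\Bigr\rceil
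\qquad\text{and}\qquad x_T<2k .
\end{equation}

\subsection{General Stretch Analysis}

\begin{lemma}\label{lem:genstretch}
For every outcome of the random choices, $H$ has stretch at most $8k^s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stretch}, \eqref{eq:rec} and induction, $c_\ell$ has radius $r_\ell$. Since $p_T=0$, every edge is discarded in some step $\ell\le T$. By Lemma~\ref{lem:stretch} again, its stretch is at most
\[
2r_\ell+2r_{it}+1\;<\;2(j+1)(2t+1)^i\;\le\;2x_\ell^s\;<\;2(2k)^s\;\le\;8k^s .
\]
Here we used $2t+1=(t+1)^s$, $1\le s\le2$, and \eqref{eq:T}.
\end{proof}

\subsection{General Size Analysis}

\begin{lemma}\label{lem:gensize}
The output satisfies $\E|H|\le(4t+1)\,n^{1+1/k}$.
\end{lemma}

\begin{proof}
Let $N_\ell$ be the size of $c_\ell$ at the start of step $\ell$. We have $N_0\le n$, and $\E N_{\ell+1}\le p_\ell\,\E N_\ell$ by Lemma~\ref{lem:size}. By \eqref{eq:rec} and induction,
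\[
\E N_\ell\le2^{-\ell}\,n^{1+1/k-x_\ell/k}\qquad\text{for }0\le\ell\le T .
\]
By Lemma~\ref{lem:size}, a step $\ell<T$ adds at most $\E N_{it}/p_\ell\le2^{1-it}\,n^{1+1/k}$ edges in expectation. An epoch has at most $t$ steps and $\sum_{i\ge0}2^{1-it}\le4$, so these steps contribute at most $4t\,n^{1+1/k}$. By the same lemma, step $T$ contributes at most $n\cdot\E N_T\le n^{1+1/k}$, because $x_T\ge k$.
\end{proof}

\section{Implementation in MPC}

We may assume $\gamma\le1$, since extra memory can be left unused. We need two standard primitives.

\begin{fact}[{\cite{Goo99}, \cite[Sections 2.1 and 3.1]{GSZ11}}]\label{fact:sort}
Given $N\le n^{O(1)}$ records of $O(1)$ words each, one can sort them, and compute their prefix sums under an associative operation, in $O(1/\gamma)$ rounds with $O(n^\gamma)$ memory per machine and $O(N)$ total memory.
\end{fact}

In particular, if the arcs are grouped by a key, each arc can learn the record of the first arc in its group within these bounds. We sort by key, breaking ties by the desired order, and flag each record whose key differs from that of its predecessor. Copying the latest flagged record forward is then a prefix sum.

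\begin{lemma}\label{lem:mpc}
Each step of the algorithm takes $O(1/\gamma)$ rounds, with $O(n^\gamma)$ memory per machine and $O(m)$ total memory.
\end{lemma}

\begin{proof}
The record of a live arc $(u,v)$ holds its endpoints, its weight, and the labels $g(u)$, $c(u)$ and $c(v)$. Each of the four items of $\Scan$ takes one sort.
\begin{enumerate}
\item Group by $c(v)$. Every arc tosses a coin of bias $p$, and the coin of the first arc in the group decides whether the color is marked.
\item Group by $g(u)$, placing the arcs with marked colors first and otherwise using the arc order. Each arc learns the stop of its list, if there is one. It thus learns $c'(u)$ and whether it is read.
\item Group by $(g(u),c(v))$. The first arc of each group is kept if it is read.
\item Sort by $\{u,v\}$, so that the two arcs of an edge are adjacent. The edge is recorded in $H$ if either arc is kept. Both records are deleted if either arc is read, and otherwise they exchange their new labels.
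\end{enumerate}
When a new epoch begins, each record overwrites $g(u)$ with $c(u)$. This needs no communication.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $R=\lceil a\log n\rceil$ independent copies of the algorithm in parallel. To set them up, spread the input so that each machine holds $O(n^\gamma/R)$ edges, replicate each edge $R$ times, and include the index of the copy in every key. At the end, count the edges of each spanner using Fact~\ref{fact:sort} and output the smallest spanner.

By Lemma~\ref{lem:mpc}, this uses $O(m\log n)$ total memory and $O((T+1)/\gamma)$ rounds. By \eqref{eq:T}, we have $T+1\le\frac{3t\log k}{\log(t+1)}$, since $t\ge\log(t+1)$ and $k\ge2$. Every copy has stretch at most $8k^s$ by Lemma~\ref{lem:genstretch}. By Lemma~\ref{lem:gensize} and Markov's inequality, a copy has more than $10\,t\,n^{1+1/k}$ edges with probability at most $1/2$. The probability that all copies do is at most $2^{-R}\le n^{-a}$.
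\end{proof}

\end{document}
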